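# A short proof of the Fell-bundle lifting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wagner proved that a spectral triple on the unit fibre of a saturated Fell bundle lifts to the reduced cross-sectional C\*-algebra, given smooth, spectrally regular factor-system data and a matrix-valued length function. We give a short proof from the definitions. One commutator estimate and one identity between the fibre projections transport both self-adjointness and compactness from the unit fibre to the whole bundle. No theorem on compressions or direct sums of self-adjoint operators is needed. The proof also applies to symmetric fibre operators that are not compressions, and to non-saturated bundles with finite frames.

## 1. Previous results and what is new

Connes [3] constructed spectral triples on group C\*-algebras from length functions. Lifts of a spectral triple from a coefficient algebra were obtained for crossed products in [2, 6], for twisted crossed products in [1], for generalized crossed products in [5], and for noncommutative principal bundles in [10]. Masters [7] constructed the length operator for Fell bundles.

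The result for saturated Fell bundles over arbitrary countable groups is Wagner's *Fell-bundle lifting theorem* [11, Theorem 5.3], restated as Theorem 1 below. To my knowledge, his is the only previous proof. Its analytic part has four stages.

1. Each fibre operator is self-adjoint with compact resolvent, by the compression lemma of Schwieger and Wagner [10, Lemma 2.1].
2. The direct sum of these operators is self-adjoint by [8, Lemma 5.3.7], and the length operator is self-adjoint as well.
3. Domain invariance and bounded commutators are proved separately for these two operators [11, Lemmas 4.5 and 5.1].
4. The total operator is self-adjoint by a second use of the direct-sum theorem. Compactness is obtained by computing its square and estimating the resolvents blockwise [11, Lemma 5.2].

**The new proof reverses this order.** We bound the commutators first, and only on finitely supported vectors. By duality, the algebra then acts on the domain of the adjoint operator. The projection $P_g$ onto the $g$-th fibre satisfies

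$$
P_g=\sum_j u_{g,j}\,P_e\,u_{g,j}^*
$$

for finitely many elements $u_{g,j}$ of the algebra. So the regularity and compactness assumed on the unit fibre pass immediately to every other fibre.

The commutator bound, which any proof must establish, thus also supplies self-adjointness and compactness. Stages 1 and 2 and both external lemmas are no longer needed. The two domain arguments become one line, and no operator is squared. On the algebraic side, a membership test replaces the factor-system formulas for multiplication and involution.

Because the proof uses less, it also gives a more general statement, Theorem 2.

**Credit for the ingredients.** The blockwise commutator formula and the Pythagorean identity below also appear in [11]. The projection identity is the graded form of the familiar identity for Pimsner–Popa bases and quasi-bases [9, 12]. Extending commutator bounds from a small domain is standard; see [4] for a careful discussion. The last step follows Rellich's classical compactness argument for confining potentials. What is new is the way these are combined to prove the lifting theorem.

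## 2. The statement

We write out the definitions of [11] in coordinates.

A *spectral triple* $(C_0,\pi,H,D)$ on a unital C\*-algebra $C$ consists of a dense unital \*-subalgebra $C_0$, a faithful unital representation $\pi$ of $C$ on $H$, and a self-adjoint operator $D$ with compact resolvent. Each $\pi(c)$ with $c\in C_0$ must preserve $\operatorname{dom}D$ and have bounded commutator with $D$.

Let $G$ be a countable discrete group. Let $\mathcal B=(B_g)_{g\in G}$ be a saturated Fell bundle with unital unit fibre $B=B_e$, and let $(B_0,\pi_B,H,D_B)$ be a spectral triple on $B$.

**Factor-system data.** These are determined by finite families $u_{g,1},\dots,u_{g,n_g}\in B_g$ with

$$
\sum_j u_{g,j}u_{g,j}^*=1,\qquad n_e=1,\qquad u_{e,1}=1. \tag{F}
$$

The isometry $s(g)$ of [11] is the column $(u_{g,j}^*)_j$. The data are *smooth* if, for all indices,

$$
u_{g,j}^*\,B_0\,u_{g,k}\subseteq B_0,\qquad u_{gh,m}^*\,u_{g,j}\,u_{h,k}\in B_0. \tag{S}
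$$

These expressions are the matrix entries of $\gamma_g(B_0)$ and $\omega(g,h)$, so (S) is [11, Definition 4.1]. Put

$$
A_g=\sum_j u_{g,j}B_0,\qquad \mathcal A=\bigoplus_{g\in G}^{\mathrm{alg}}A_g .
$$

In [11] these are denoted $B_g^0$ and $C_c(\mathcal B)_0$.

**Fibre operators.** Put $H_g=B_g\otimes_BH$, so that $H_e=H$. The algebra $C_r^*(\mathcal B)\subseteq\mathcal L_B(\ell^2(\mathcal B))$ acts on $\ell^2(\mathcal B)\otimes_BH=\bigoplus_gH_g$ by $a\mapsto a\otimes1$. An element $x\in B_g$ maps $H_h$ into $H_{gh}$ by left multiplication.

The matrix $p_g=(\pi_B(u_{g,j}^*u_{g,k}))_{j,k}$ is a projection. The map $v\mapsto\sum_ju_{g,j}\otimes v_j$ sends $H^{n_g}$ onto $H_g$ by (F), and the image of $v$ has norm $\|p_gv\|$. It therefore restricts to a unitary $W_g:p_gH^{n_g}\to H_g$. Define

$$
D_g=W_g\,p_gD_B^{\oplus n_g}p_g\,W_g^*,\qquad \operatorname{dom}D_g=W_g\,p_g(\operatorname{dom}D_B)^{n_g}.
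$$

By (S), $p_g$ preserves $(\operatorname{dom}D_B)^{n_g}$. Hence $D_g$ is densely defined and symmetric, and $D_e=D_B$. We will not use the formula for $D_g$ again.

The data are *spectrally regular* [11, Definition 4.4] if, for every $g\in G$ and $x\in A_g$,

$$
x\operatorname{dom}D_h\subseteq\operatorname{dom}D_{gh}\ \text{ for all }h,\qquad \sup_h\|D_{gh}x-xD_h\|<\infty, \tag{R}
$$

where each norm is taken on $\operatorname{dom}D_h$.

**Length function.** Let $V\neq0$ be a finite-dimensional Hilbert space. A *matrix-valued length function* is a map $\ell:G\to\mathcal L(V)_{\mathrm{sa}}$ such that

- $\ell(e)=0$;
- $\sup_h\|\ell(gh)-\ell(h)\|<\infty$ for every $g$;
- $F_r=\{g:\min\operatorname{Spec}|\ell(g)|\le r\}$ is finite for every $r\geq0$.

**The lifted operator.** Let $K_g=H_g\otimes V\otimes\mathbb C^2$ and $K=\bigoplus_gK_g$. Let $\pi$ be the amplified representation of $C_r^*(\mathcal B)$ on $K$; we usually write $a$ for $\pi(a)$. With $\sigma_1,\sigma_2$ the first two Pauli matrices, put

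$$
X_g=D_g\otimes1\otimes\sigma_1,\qquad Y_g=1\otimes\ell(g)\otimes\sigma_2 .
$$

Define $(D\xi)_g=(X_g+Y_g)\xi_g$ on

$$
\operatorname{dom}D=\Big\{\xi\in K:\ \xi_g\in\operatorname{dom}X_g\text{ for all }g,\ \ \sum_g\big(\|X_g\xi_g\|^2+\|Y_g\xi_g\|^2\big)<\infty\Big\}.
$$

This is the operator $D_{\mathcal B,\ell}=D_{\mathrm{fib}}\otimes1\otimes\sigma_1+M_\ell\otimes\sigma_2$ of [11], with the same domain, namely the intersection of the domains of the two summands.

**Theorem 1 (Wagner).** *If the factor-system data are smooth and spectrally regular, and $\ell$ is a matrix-valued length function, then $(\mathcal A,\pi,K,D)$ is a spectral triple on $C_r^*(\mathcal B)$.*

## 3. The proof

### The algebra and its representation

By (F), every $y\in B_g$ equals $\sum_ju_{g,j}(u_{g,j}^*y)$. Hence $A_g$ is dense in $B_g$, and $y\in A_g$ whenever all $u_{g,j}^*y$ lie in $B_0$. This test and (S) give

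$$
B_0u_{h,k}\subseteq A_h,\qquad u_{g,j}u_{h,k}\in A_{gh},\qquad u_{g,j}^*\in A_{g^{-1}}.
$$

For the last relation, $u_{g^{-1},k}^*u_{g,j}^*=(u_{g,j}u_{g^{-1},k})^*$ lies in $B_0$ by (S) with $h=g^{-1}$. The first two relations give $A_gA_h\subseteq A_{gh}$, and the third then gives $A_g^*\subseteq A_{g^{-1}}$. So $\mathcal A$ is a dense unital \*-subalgebra.

If $\pi(a)=0$, then $\langle v,\pi_B(\langle a\zeta,a\zeta\rangle_B)v\rangle=\|a\zeta\otimes v\|^2=0$ for all $\zeta\in\ell^2(\mathcal B)$ and $v\in H$. Since $\pi_B$ is faithful, $a=0$. Thus the unital representation $\pi$ is faithful.

### The operator

Let $P_g$ be the projection onto $K_g$, and let $\mathcal C$ be the dense subspace of finitely supported vectors in $\operatorname{dom}D$. Put

$$
T=(D|_{\mathcal C})^*,\qquad \mathcal E=\operatorname{dom}T\ \text{ with its graph norm}.
$$

Each block $X_g+Y_g$ is symmetric, so $D$ is symmetric and

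$$
D\subseteq D^*\subseteq T. \tag{1}
$$

**Step 1. Each $a\in\mathcal A$ maps $\mathcal E$ boundedly into itself, and $[T,a]$ is bounded in the norm of $K$. Each $P_g$ preserves $\mathcal E$ and commutes with $T$.**

Suppose a bounded operator $a$ preserves $\mathcal C$, and $[D,a]|_{\mathcal C}$ has a bounded extension $c$. For $\eta\in\mathcal C$ and $\xi\in\mathcal E$,

$$
\langle D\eta,a^*\xi\rangle=\langle Da\eta-c\eta,\xi\rangle=\langle\eta,a^*T\xi-c^*\xi\rangle .
$$

By the definition of the adjoint,

$$
a^*\xi\in\mathcal E,\qquad Ta^*\xi=a^*T\xi-c^*\xi. \tag{2}
$$

This applies to $a=P_g$, with $c=0$. It also applies to $a=x\in A_g$. Indeed, $x$ preserves $\mathcal C$ by (R), and on $\mathcal C\cap K_h$ we have

$$
[D,x]=(D_{gh}x-xD_h)\otimes1\otimes\sigma_1+x\otimes\big(\ell(gh)-\ell(h)\big)\otimes\sigma_2 .
$$

By hypothesis these blocks are bounded uniformly in $h$. They map into the mutually orthogonal spaces $K_{gh}$, so $[D,x]$ is bounded on $\mathcal C$. The elements $x^*$ span $\mathcal A$, so (2) proves the claim.

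**Step 2. Each $P_g:\mathcal E\to K$ is compact and has range in $\mathcal C$.**

First let $g=e$. Then $Y_e=0$, and $X_e$ is a finite direct sum of copies of $\pm D_B$. So $X_e$ is self-adjoint with compact resolvent. For $\xi\in\mathcal E$ and $\eta\in\operatorname{dom}X_e$,

$$
\langle X_e\eta,P_e\xi\rangle=\langle D\eta,\xi\rangle=\langle\eta,P_eT\xi\rangle .
$$

Hence $P_e\xi\in\operatorname{dom}X_e\subseteq\mathcal C$, and $P_e\xi=(X_e+i)^{-1}P_e(T+i)\xi$. This proves the claim for $e$.

For general $g$, we have $xP_e=P_gx$ for all $x\in B_g$. Therefore

$$
\sum_ju_{g,j}P_eu_{g,j}^*=P_g\sum_ju_{g,j}u_{g,j}^*=P_g. \tag{3}
$$

In each of the finitely many terms on the left, $u_{g,j}^*$ is bounded on $\mathcal E$ by Step 1, then $P_e:\mathcal E\to K$ is compact with range in $\mathcal C$, and finally $u_{g,j}$ is bounded on $K$ and preserves $\mathcal C$. The claim follows.

**Step 3. Conclusion.**

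Let $\xi\in\mathcal E$. By Steps 1 and 2, $\xi_g\in\operatorname{dom}X_g$ and $P_gT\xi=TP_g\xi=(X_g+Y_g)\xi_g$. The symmetric operators $X_g$ and $Y_g$ anticommute on $\operatorname{dom}X_g$, which $Y_g$ preserves. The cross terms therefore cancel, and

$$
\sum_g\big(\|X_g\xi_g\|^2+\|Y_g\xi_g\|^2\big)=\|T\xi\|^2<\infty. \tag{4}
$$

Thus $\mathcal E\subseteq\operatorname{dom}D$, and (1) gives $D=D^*=T$. Step 1 now says that $\mathcal A$ preserves $\operatorname{dom}D$ and has bounded commutators with $D$.

For $r>0$ and $g\notin F_r$, we have $\|Y_g\xi_g\|\ge r\|\xi_g\|$. So (4) also gives

$$
\Big\|\xi-\sum_{g\in F_r}P_g\xi\Big\|\le\frac1r\,\|D\xi\| .
$$

Since $F_r$ is finite, Step 2 shows that the inclusion $\mathcal E\to K$ is a norm limit of compact operators, hence compact. Composing it with the bounded map $(D+i)^{-1}:K\to\mathcal E$ shows that $D$ has compact resolvent. ∎

## 4. A more general statement

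The proof did not use that the $D_g$ are compressions of $D_B$. Its analytic part used (F) only to obtain (3). This gives the following extension.

**Theorem 2.** *Let $\mathcal B$ be a Fell bundle over $G$, not necessarily saturated, whose unit fibre $B$ is unital and is represented faithfully and unitally on $H$. Let $\mathcal A=\bigoplus^{\mathrm{alg}}_gA_g$ be a unital \*-subalgebra of $C_c(\mathcal B)$, with $A_g$ dense in $B_g$. Assume that:*

1. *for each $g$ there are finitely many $u_{g,j}\in A_g$ such that $\sum_ju_{g,j}u_{g,j}^*y=y$ for all $y\in B_g$;*
2. *the $D_g$ are densely defined symmetric operators on $B_g\otimes_BH$ satisfying (R);*
3. *$D_e$ is self-adjoint with compact resolvent.*

*Then, for every matrix-valued length function $\ell$, the quadruple $(\mathcal A,\pi,K,D)$ built from these $D_g$ as in Section 2 is a spectral triple on $C_r^*(\mathcal B)$.*

*Proof.* The required properties of $\mathcal A$ are assumed, and faithfulness is proved as before. The element $\sum_ju_{g,j}u_{g,j}^*$ lies in $B$, so it commutes with $P_g$. By assumption 1 it acts as the identity on $K_g$. Hence (3) holds, and Steps 1–3 apply verbatim with $D_B=D_e$. ∎

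**Remark.** Assumption 1 cannot be omitted. Let $G=\{e,t\}$ have order two, and take $\ell=0$ and $H=L^2(\mathbb T)$. With pointwise operations, put

$$
B_e=C(\mathbb T),\quad B_t=C_0(\mathbb T\setminus\{1\}),\quad A_e=C^\infty(\mathbb T),\quad A_t=C_c^\infty(\mathbb T\setminus\{1\}).
$$

Then $H_e=H_t=L^2(\mathbb T)$. Let $D_e=-i\,d/d\theta$ on the first Sobolev space, and let $D_t$ be its restriction to the functions vanishing at $1$. Assumptions 2 and 3 hold. But replacing $D_t$ by $D_e$ gives a proper symmetric extension of $D$, so $D$ is not self-adjoint.
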